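\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Dy}{\mathbb D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[One-Component Regularity in Critical Lebesgue Spaces]{A Scaling-Critical Regularity Criterion in Lebesgue Spaces via One Velocity Component for the Three-Dimensional Navier--Stokes Equations}
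\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a finite-energy suitable weak solution of the three-dimensional Navier--Stokes equations is smooth as soon as one scaling-invariant mixed Lebesgue norm of one velocity component is finite. No derivative, no smallness, and no Lorentz or dyadic refinement is assumed. A typical case is
\[
u^3\in L^{s/(s-4)}\bigl(\R_{x_1};L^s(\R^2\times(0,T))\bigr),\qquad 11\le s<\infty .
\]
Scaling-invariant criteria on a single entry of $\nabla u$ follow. The isotropic problem $u^3\in L^p_tL^m_x$, $2/p+3/m=1$, is not settled here. Under that hypothesis we prove that the singular set is null for a logarithmic Hausdorff measure, and hence has dimension zero.

The main tool is a Helmholtz projection weighted by the one-dimensional backward heat kernel. It yields an energy inequality with no pressure and no cutoff terms. The only nonlinear term is driven by a gradient field, which is recovered from $u^3$ through the Ornstein--Uhlenbeck semigroup and can be estimated pointwise.
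\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

We study the incompressible Navier--Stokes system
\begin{equation}\label{eq:NS}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla\pi=0,\qquad \nabla\cdot u=0
\quad\text{in }\R^3\times(0,T),
\end{equation}
for a velocity $u=(u^1,u^2,u^3)$ and a pressure $\pi$. The weak solutions of Leray and Hopf \cite{Leray,Hopf} are smooth under the Ladyzhenskaya--Prodi--Serrin condition
\begin{equation}\label{eq:LPS}
u\in L^p(0,T;L^m(\R^3)),\qquad \frac2p+\frac3m=1,\qquad 3\le m\le\infty;
\end{equation}
see \cite{Prodi,Serrin,Lady}, and \cite{ESS} for $m=3$. The relation between $p$ and $m$ says that the norm is unchanged by the scaling $u\mapsto\lambda u(\lambda x,\lambda^2t)$. Without any such hypothesis, the singular set of a suitable weak solution has vanishing one-dimensional parabolic Hausdorff measure \cite{CKN,Lin,LS}.

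A long-standing question is whether a scaling-invariant integrability condition on one component is enough. The criteria in \cite{NP,KZ,CT08,ZP} and their anisotropic versions in \cite{GCS} are strictly subcritical. So are the criteria of Cao and Titi on one entry of $\nabla u$ \cite{CT11}. Chemin and Zhang reached the critical scaling by assuming $u^3\in L^p_t\dot H^{1/2+2/p}_x$ \cite{CZ}. The range of $p$ was extended in \cite{CZZ,HLLZ}, and the Sobolev space was recently enlarged to a Besov space in \cite{LYZ,GXZ}. All these results require more than half a derivative of $u^3$.

Chae and Wolf \cite{CW} tested the local energy inequality with a backward heat kernel in the variable $x_3$ and proved regularity for $u^3\in L^p_tL^m_x$ with $2/p+3/m<1$. On the critical line, Wang, Wu, and Zhang \cite{WWZ} treated the Lorentz space $L^{p,1}_tL^m_x$, and Guo, Wang, and Xiong \cite{GWX} treated the Chemin--Lerner space $\widetilde L^p_t\dot B^0_{m,1}$. Both are refinements of the condition
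\begin{equation}\label{eq:open}
u^3\in L^p(0,T;L^m(\R^3)),\qquad \frac2p+\frac3m=1,\qquad 3<m<\infty,
\end{equation}
whose sufficiency is open. To our knowledge, no scaling-invariant Lebesgue norm of $u^3$ alone, isotropic or not, has been known to imply regularity.

We exhibit a family of such norms. The distinguishing feature is that one horizontal variable is integrated last. For exponents $p,m_1,m_2,m_3\in[1,\infty]$, set
\begin{equation}\label{eq:X}
\|f\|_X:=\Bigl\|\,\bigl\|\,\|f\|_{L^{m_2}_{x_2}L^{m_3}_{x_3}}\bigr\|_{L^p_t(0,T)}\Bigr\|_{L^{m_1}_{x_1}},
\qquad X=L^{m_1}_{x_1}L^p_tL^{m_2}_{x_2}L^{m_3}_{x_3}.
\end{equation}

\begin{theorem}[One-component criterion in Lebesgue spaces]\label{thm:main}
Let $p<\infty$ and
\begin{equation}\label{eq:exponents}
\frac2p+\frac1{m_1}+\frac1{m_2}+\frac1{m_3}=1,\qquad \frac3{m_1}+\frac1{m_2}\ge2 .
\end{equation}
Let $(u,\pi)$ be a finite-energy suitable weak solution of \eqref{eq:NS}. If $u^3\in X$, then
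\[
u\in C((0,T];H^k(\R^3))\qquad\text{for every }k\ge0 .
\]
The same holds if the integrations in $x_2$ and $x_3$ are interchanged in \eqref{eq:X}.
\end{theorem}

The first relation in \eqref{eq:exponents} is scaling invariance. Together the two relations give $1<m_1<2<p$. By rotation, $e_3$ and $e_1$ may be replaced by any two orthonormal vectors.

\begin{remark}[Scope of the criterion]\label{rem:scope}
\leavevmode
\begin{enumerate}
\item Taking $p=m_2=m_3=s$ gives the spaces $L^{s/(s-4)}_{x_1}L^s_{x_2,x_3,t}$ with $s\ge11$. The member $s=5$ of this family is the open case $p=m=5$ of \eqref{eq:open}. Another admissible space is $L^{3/2}_{x_1}L^6_tL^\infty_{x_2,x_3}$.
\item Unlike the hypotheses of \cite{WWZ,GWX}, the condition $u^3\in X$ is not a refinement of \eqref{eq:open}. For example, if $\varphi\in C_c^\infty$ and $\varphi(0,\cdot)\not\equiv0$, then $|x_1|^{-1/3}\varphi(x,t)$ belongs to $X$ but to none of the spaces in \eqref{eq:LPS}.
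\item The theorem falls short of \eqref{eq:open}. Our argument needs a sequence indexed by dyadic scales to lie in $\ell^\nu$ for a certain $\nu<2$. The outer integration in \eqref{eq:X} supplies $\ell^{m_1}$, whereas an outer integration in time does not give better than $\ell^p$.
\end{enumerate}
\end{remark}

The cases $m_3=\infty$ and $m_2=\infty$ give scaling-invariant conditions on one entry of the velocity gradient.

\begin{corollary}[One entry of the gradient]\label{cor:entry}
Let $p<\infty$. The conclusion of Theorem~\ref{thm:main} holds under either of the following conditions:
\begin{align*}
&\partial_3u^3\in L^{m_1}_{x_1}L^p_tL^{m_2}_{x_2}L^1_{x_3},
&&\frac2p+\frac1{m_1}+\frac1{m_2}=1,\quad \frac3{m_1}+\frac1{m_2}\ge2;\\
&\partial_2u^3\in L^{m_1}_{x_1}L^p_tL^{m_3}_{x_3}L^1_{x_2},
&&\frac2p+\frac1{m_1}+\frac1{m_3}=1,\quad m_1\le\frac32 .
\end{align*}
\end{corollary}

Our second theorem concerns \eqref{eq:open} itself, for the whole range of exponents. A point $(x_0,t_0)$ is regular if $u$ is essentially bounded in $B_r(x_0)\times(t_0-r^2,t_0)$ for some $r>0$, and singular otherwise.

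\begin{theorem}[Singular set under the isotropic condition]\label{thm:dim}
Let $(u,\pi)$ be a finite-energy suitable weak solution satisfying \eqref{eq:open}, and let $\sigma>\max\{p,m\}+1$. For every $\eps>0$, the set of singular points in $\R^3\times(0,T]$ can be covered by countably many sets of parabolic diameter $d_i\le\eps$ with
\[
\sum_i|\log d_i|^{-\sigma}\le\eps .
\]
In particular, its parabolic Hausdorff dimension is zero.
\end{theorem}

The closest earlier result is \cite[Theorem~1.3]{CW}. There Chae and Wolf prove that the scaled energy grows more slowly than any power under \eqref{eq:open}, give a logarithmic pointwise criterion, and note that it leads to partial regularity. Their estimates are made on horizontal slabs. The step added here is the passage to shrinking balls, which controls the singular set in all directions.

\medskip\noindent\emph{Proof strategy and main analytic point.}
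As in \cite{CW,WWZ,GWX}, the energy is measured against the one-dimensional backward heat kernel $\Phi$. In those works the pressure generated far from the observation slab is estimated directly, and the resulting errors are summed in $\ell^1$ over scales. We remove the pressure instead. Write $u=U+V$, where $V$ is the orthogonal projection of $u$ onto gradients in $L^2(\Phi\dd x)$. This is in the spirit of Wolf's local pressure projection \cite{Wolf}, with the ball replaced by a Gaussian weight. Since $\Phi$ is backward caloric, all linear error terms cancel and
\[
\frac12\frac{\mathrm d}{\mathrm dt}\int|U|^2\Phi+\int|\nabla U|^2\Phi\le\int V\cdot(\curl u\times U)\,\Phi .
\]
The field $V$ depends on $u^3$ only, and Mehler's formula bounds it by averages of $|u^3|$ over flat boxes. Splitting $V$ at the length scale of $U$ lets the dissipation absorb most of the right-hand side. What remains is summable under \eqref{eq:exponents}. This gives a Type-I bound together with vanishing of the scaled vorticity, and regularity follows.

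Section~\ref{sec:prelim} collects notation and known results. The weighted energy estimate is proved in Section~\ref{sec:weighted}, and condition \eqref{eq:open} is analyzed in Section~\ref{sec:isotropic}. The proofs of the main results are completed in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Constants $c,C$ depend only on the exponents, while $C_0$ may also depend on the solution. We write $x=(x_h,x_3)$, $w:=u^3$, $\omega:=\curl u$, $\langle a\rangle:=(1+a^2)^{1/2}$, and $\Dy:=\{2^j:j\in\Z\}$. For $z_0=(x_0,t_0)$, put $Q_r(z_0):=B_r(x_0)\times(t_0-r^2,t_0)$. For $y\in\R$ and $t<t_*$, let
\begin{equation}\label{eq:Phi}
\Phi_{y,t_*}(x_3,t):=\frac1{\sqrt{4\pi(t_*-t)}}\exp\Bigl(-\frac{(x_3-y)^2}{4(t_*-t)}\Bigr),
\qquad(\partial_t+\partial_3^2)\Phi_{y,t_*}=0 .
\end{equation}

A finite-energy suitable weak solution is a distributional solution with $u\in L^\infty_tL^2_x\cap L^2_t\dot H^1_x$ such that
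\begin{equation}\label{eq:LEI}
\int|u(t)|^2\phi(t)+2\int_0^t\!\!\int|\nabla u|^2\phi
\le\int_0^t\!\!\int\Bigl(|u|^2(\partial_t+\Delta)\phi+(|u|^2+2\pi)\,u\cdot\nabla\phi\Bigr)
\end{equation}
for almost every $t$ and every nonnegative $\phi\in C_c^\infty(\R^3\times(0,T])$. We take $\pi=\sum\mathcal R_i\mathcal R_j(u^iu^j)$, where $\mathcal R_i$ are the Riesz transforms; this is no restriction \cite[Lemma~2.2]{GWX}. Then $|u|^2$, $|u|^3$, and $|\pi|^{3/2}$ are integrable on $\R^3\times(0,T)$. A spatial cutoff therefore extends \eqref{eq:LEI} to smooth $\phi\ge0$ that vanish near $t=0$ and are bounded together with their derivatives. In particular, the global energy inequality holds from almost every initial time.

At a fixed point $z_0$, define
\begin{align*}
\mathsf A(r)&:=\frac1r\esssup_{t_0-r^2<t<t_0}\int_{B_r(x_0)}|u|^2,&
\mathsf E(r)&:=\frac1r\int_{Q_r(z_0)}|\nabla u|^2,\\
\mathsf C(r)&:=\frac1{r^2}\int_{Q_r(z_0)}|u|^3,&
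\mathsf D(r)&:=\frac1{r^2}\int_{Q_r(z_0)}|\pi-(\pi)_{B_r(x_0)}|^{3/2},
\end{align*}
where $(\pi)_B$ is the spatial mean over $B$. We quote three facts.

\begin{lemma}[Local regularity theory]\label{lem:known}
Let $(u,\pi)$ be a suitable weak solution in $Q_{r_0}(z_0)$.
\begin{enumerate}
\item If $\sup_{r\le r_0}\mathsf E(r)<\infty$, then $\sup_{r\le r_0/4}\mathsf A(r)<\infty$ \textup{\cite[Lemma~1.6]{Seregin}}.
\item For $0<r\le\rho\le r_0$, one has $\mathsf D(r)\le C(r/\rho)^{5/2}\mathsf D(\rho)+C(\rho/r)^2\mathsf C(\rho)$ \textup{\cite[(2.4)]{Seregin}}.
\item There is an absolute $\eps_0>0$ such that, if $\mathsf C(r)+\mathsf D(r)\le\eps_0$ for some $r\le r_0$, then $|u|\le C/r$ in $Q_{r/2}(z_0)$ \textup{\cite{CKN,Lin,LS}}.
\end{enumerate}
\end{lemma}

The order of integration in \eqref{eq:X} is used only through the next lemma.

\begin{lemma}[Interval averages]\label{lem:averages}
Let $1<m_1<p<\infty$, let $g\ge0$ be measurable on $\R\times(0,T)$, and put
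\[
\gamma_\ell(t):=\ell^{\frac1{m_1}-1}\sup_{|J|=\ell}\int_Jg(x_1,t)\dd x_1,
\]
where $J$ ranges over intervals. Then
\[
\sum_{\ell\in\Dy}\|\gamma_\ell\|_{L^p(0,T)}^{m_1}\le C\|g\|_{L^{m_1}_{x_1}L^p_t}^{m_1}.
\]
\end{lemma}

\begin{proof}
Let $F(x_1):=\|g(x_1,\cdot)\|_{L^p}$ and let $F^*$ be its decreasing rearrangement. The numbers $a_\ell:=\ell^{1/m_1}F^*(\ell)$ satisfy $\sum_{\ell\in\Dy}a_\ell^{m_1}\le2\|F\|_{L^{m_1}}^{m_1}$. Given $\ell$, choose a set $A$ of measure $\ell$ with
\[
\{F>F^*(\ell)\}\subset A\subset\{F\ge F^*(\ell)\}.
\]
For every interval $J$ of length $\ell$,
\[
\int_Jg\dd x_1\le\int_Ag\dd x_1+\ell^{1-\frac1p}\Bigl(\int_{\R\setminus A}g^p\dd x_1\Bigr)^{1/p}.
\]
The right-hand side does not depend on $J$. Taking its $L^p$ norm in time and using the theorems of Minkowski and Fubini, we find
\begin{align*}
\|\gamma_\ell\|_{L^p}
&\le\ell^{\frac1{m_1}-1}\int_0^\ell F^*+\ell^{\frac1{m_1}-\frac1p}\Bigl(\int_\ell^\infty(F^*)^p\Bigr)^{1/p}\\
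&\le\sum_{\ell'<\ell}\Bigl(\frac{\ell'}\ell\Bigr)^{1-\frac1{m_1}}a_{\ell'}
+\sum_{\ell'\ge\ell}\Bigl(\frac\ell{\ell'}\Bigr)^{\frac1{m_1}-\frac1p}a_{\ell'},
\end{align*}
with $\ell'\in\Dy$. Both exponents are positive, so Young's inequality for sequences finishes the proof.
\end{proof}

\section{The weighted energy estimate}\label{sec:weighted}

In this section $u$ is a strong solution on $[t_0,T_1)\subset(0,T)$, meaning that $u\in C^1([t_0,T_1);H^k)$ for every $k$. Fix $y\in\R$ and $t_*>t_0$, and consider times $t_0\le t<t_1:=\min\{T_1,t_*\}$. After a translation, $y=0$. We abbreviate
\[
\tau:=t_*-t,\qquad\Phi:=\Phi_{0,t_*},\qquad b:=\frac{\partial_3\Phi}\Phi=-\frac{x_3}{2\tau}.
\]
At a fixed time, $(\cdot,\cdot)_\Phi$ and $\|\cdot\|_\Phi$ denote the inner product and norm of $L^2(\R^3,\Phi\dd x)$. Define
\[
\diver_\Phi Y:=\diver Y+bY^3,\qquad L:=\diver_\Phi\nabla=\Delta+b\partial_3,\qquad
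\vec LY:=LY-\frac{Y^3}{2\tau}e_3 .
\]
Thus $-\diver_\Phi$ is the adjoint of $\nabla$, and $\nabla L=\vec L\nabla$.

Take the Fourier transform in $x_h$ and expand in Hermite polynomials in $x_3$. Then $L$ becomes multiplication by $-|\xi_h|^2-n/(2\tau)$, $n=0,1,\dots$, while $\partial_3$ and $\partial_3+b$ lower and raise the index $n$. Consequently $L$ and $\vec L$ are self-adjoint and nonpositive, and their kernels are trivial. The common domain of the powers of $L$ is
\[
\cH:=\{f:x_3^j\partial^\beta f\in L^2(\Phi\dd x)\text{ for all }j,\beta\},
\]
and that of the powers of $\vec L$ is $\cH^3$. Every function that lies in all the spaces $H^k(\R^3)$ belongs to $\cH$.

Let $\cG$ be the closure of $\nabla\cH$ in $L^2(\Phi\dd x)^3$, and let $\mathbb Q$ be the orthogonal projection onto $\cG$. Set
\[
V:=\mathbb Qu,\qquad U:=u-V,\qquad V_s:=e^{s\vec L}V\quad(s\ge0).
\]

\begin{lemma}[Weighted Helmholtz decomposition]\label{lem:helmholtz}
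The projection $\mathbb Q$ is continuous on $\cH^3$. Moreover,
\begin{equation}\label{eq:UV}
\diver_\Phi U=0,\qquad\curl U=\omega,\qquad(U,\Delta V)_\Phi=0,
\end{equation}
and
\begin{equation}\label{eq:Vs}
\partial_sV_s=\nabla e^{sL}(bw),\qquad\diver_\Phi V_s=e^{sL}(bw),\qquad\lim_{s\to\infty}\|V_s\|_\Phi=0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\nabla e^{sL}=e^{s\vec L}\nabla$ on $\cH$, the operator $e^{s\vec L}$ preserves $\cG$. Being self-adjoint, it commutes with $\mathbb Q$. Hence $\mathbb Q$ commutes with all powers of $\vec L$ and is continuous on $\cH^3$.

Orthogonality of $U$ to $\nabla\cH$ gives $\diver_\Phi U=0$. As a limit of gradients, $V$ is curl free. Therefore $\curl U=\omega$ and $\Delta V=\nabla\diver V\in\nabla\cH$, which proves \eqref{eq:UV}.

Next, $\diver_\Phi V=\diver_\Phi u=bw$. Because $V$ is curl free, $\vec LV=\nabla\diver_\Phi V=\nabla(bw)$. The first two identities in \eqref{eq:Vs} now follow from $\nabla e^{sL}=e^{s\vec L}\nabla$ and its adjoint. The last one follows from the spectral theorem, since $\vec L$ has trivial kernel.
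\end{proof}

Put
\[
\cE:=\|U\|_\Phi^2,\qquad\cD:=\|\nabla U\|_\Phi^2,\qquad\cP:=(V,\omega\times U)_\Phi .
\]

\begin{lemma}[Pressure-free energy inequality]\label{lem:energy}
For $t_0\le t<t_1$,
\begin{equation}\label{eq:energy}
\cE(t)+2\int_{t_0}^t\cD\le\cE(t_0)+2\int_{t_0}^t\cP .
\end{equation}
\end{lemma}

\begin{proof}
The dilation $x\mapsto\sqrt\tau\,x$ reduces the projection to the case $\tau=1$. The dilated velocity is continuous in time with values in every $H^k$. By Lemma~\ref{lem:helmholtz} and the embedding $H^2\subset L^\infty$, the functions $\cE,\cD,\cP$ are continuous in time.

If $t<t'<t_1$, then $\Phi(t')$ is bounded by a multiple of $\Phi(t)$. Hence $V(t)$ belongs to the space $\cG$ associated with the time $t'$, and the minimizing property of the projection gives
\[
\cE(t')\le\int|u(t')-V(t)|^2\Phi(t')\dd x,
\]
with equality at $t'=t$. The upper right Dini derivative of $\cE$ therefore satisfies
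\begin{equation}\label{eq:Dini}
D^+\cE(t)\le2(U,\partial_tu)_\Phi+\int|U|^2\partial_t\Phi\dd x .
\end{equation}
Differentiation under the integral is justified by $U\in\cH^3$.

We insert $\partial_tu=\Delta u-\omega\times u-\nabla(\pi+|u|^2/2)$. The gradient lies in $\nabla\cH$ and drops out. By \eqref{eq:UV},
\[
2(U,\Delta u)_\Phi=2(U,\Delta U)_\Phi=-2\cD+\int|U|^2\partial_3^2\Phi\dd x,
\]
and the last integral cancels the one in \eqref{eq:Dini}. Finally,
\[
-(U,\omega\times u)_\Phi=-(U,\omega\times V)_\Phi=\cP .
\]
Thus $D^+\cE\le-2\cD+2\cP$ at every time. All three functions are continuous, so this inequality can be integrated.
\end{proof}

We now estimate $V$ in terms of $w$. For $\ell\in\Dy$, let $h_\ell:=\min\{\ell,\sqrt\tau\}$ and
\begin{equation}\label{eq:mu}
\mu_\ell:=\sup_R\frac1{|R|}\int_R|w(x,t)|\dd x,\qquad
\widetilde\mu_\ell:=\sum_{\ell'\in\Dy}\min\Bigl\{1,\frac{\ell'}\ell\Bigr\}\mu_{\ell'} .
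\end{equation}
Here $R$ ranges over all translates of the box $(0,\ell)^2\times(0,h_\ell)$. The series converges because $w(t)\in L^2\cap L^\infty$.

\begin{lemma}[Pointwise semigroup bounds]\label{lem:mehler}
If $\ell\in\Dy$, $\ell^2\le s\le4\ell^2$, and $j\in\{0,1,2\}$, then
\[
|\nabla^je^{sL}(bw)(x)|\le C\ell^{-j}\tau^{-1/2}\langle x_3/\sqrt\tau\rangle\,\mu_\ell .
\]
\end{lemma}

\begin{proof}
By Mehler's formula \cite[Section~2.7]{BGL}, the kernel of $e^{sL}$ with respect to Lebesgue measure is
\[
K_s(x,x')=\frac1{4\pi s}e^{-|x_h-x_h'|^2/(4s)}\,\frac1{\sqrt{2\pi}\,\varsigma}e^{-(x_3'-\bar x_3)^2/(2\varsigma^2)},
\]
where $\bar x_3:=e^{-s/(2\tau)}x_3$ and $\varsigma^2:=2\tau(1-e^{-s/\tau})$. The number $\varsigma$ is comparable to $h_\ell$. A horizontal derivative produces a factor of size $1/\ell$. A derivative in $x_3$ produces a factor of size $e^{-s/(2\tau)}/\varsigma\le C/\ell$. Moreover,
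\[
|b(x_3')|\le\frac{|x_3|+|x_3'-\bar x_3|}{2\tau}
\le C\tau^{-1/2}\langle x_3/\sqrt\tau\rangle\Bigl(1+\frac{|x_3'-\bar x_3|}{h_\ell}\Bigr).
\]
Hence
\[
|\nabla_x^jK_s(x,x')\,b(x_3')|
\le C\ell^{-j}\tau^{-1/2}\frac{\langle x_3/\sqrt\tau\rangle}{\ell^2h_\ell}
\exp\Bigl(-c\frac{|x_h-x_h'|^2}{\ell^2}-c\frac{|x_3'-\bar x_3|^2}{h_\ell^2}\Bigr).
\]
It remains to integrate against $|w(x')|$ and sum over a tiling of $\R^3$ by boxes $R$.
\end{proof}

\begin{proposition}[The nonlinear term]\label{prop:nonlinear}
There is an absolute constant $C_1$ such that
\begin{equation}\label{eq:Lambda}
|\cP|\le\frac12\cD+\Lambda\cE,\qquad
\Lambda(t):=\sum_{\ell\in\Dy}\frac1{\ell^2}\Bigl(C_1\frac{\ell^2}{h_\ell}\widetilde\mu_\ell-\frac18\Bigr)_+ .
\end{equation}
\end{proposition}

\begin{proof}
We may assume $U\ne0$, and then $\cD>0$. Choose $\ell\in\Dy$ with
\begin{equation}\label{eq:ell}
\frac\cE{4\ell^2}<\cD\le\frac\cE{\ell^2}.
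\end{equation}

\emph{Step 1: the weight.} Since $x_3\Phi=-2\tau\partial_3\Phi$, integration by parts gives
\[
\|x_3U\|_\Phi^2\le2\tau\cE+4\tau\|x_3U\|_\Phi\cD^{1/2}.
\]
Thus $\|x_3U\|_\Phi^2\le4\tau\cE+16\tau^2\cD$. By \eqref{eq:ell},
\begin{equation}\label{eq:Hardy}
\tau^{-1/2}\|\langle x_3/\sqrt\tau\rangle U\|_\Phi\le C\bigl(\tau^{-1/2}+\ell^{-1}\bigr)\cE^{1/2}\le Ch_\ell^{-1}\cE^{1/2}.
\end{equation}

\emph{Step 2: scales below $\ell$.} Integrating \eqref{eq:Vs} in $s$ and applying Lemma~\ref{lem:mehler} with $j=1$, we obtain
\[
|V-V_{\ell^2}|\le C\tau^{-1/2}\langle x_3/\sqrt\tau\rangle\sum_{\ell'<\ell}\ell'\mu_{\ell'}
\le C\tau^{-1/2}\langle x_3/\sqrt\tau\rangle\,\ell\,\widetilde\mu_\ell .
\]
Since $|\omega|\le\sqrt2|\nabla U|$, the bounds \eqref{eq:ell} and \eqref{eq:Hardy} give
\[
|(V-V_{\ell^2},\omega\times U)_\Phi|\le Ch_\ell^{-1}\cE^{1/2}\,\ell\,\widetilde\mu_\ell\,\cD^{1/2}\le Ch_\ell^{-1}\widetilde\mu_\ell\,\cE .
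\]

\emph{Step 3: scales above $\ell$.} Let $N\in\Dy$, $N>\ell$, and $Y:=V_{\ell^2}-V_{N^2}$. By \eqref{eq:Vs} and Lemma~\ref{lem:mehler}, the field $Y$ is bounded by a multiple of $\langle x_3\rangle$, and
\[
|\nabla Y|+|\diver_\Phi Y|\le C\tau^{-1/2}\langle x_3/\sqrt\tau\rangle\sum_{\ell'\ge\ell}\mu_{\ell'}
\le C\tau^{-1/2}\langle x_3/\sqrt\tau\rangle\,\widetilde\mu_\ell .
\]
By \eqref{eq:UV}, we have $\omega\times U=U\cdot\nabla U-\nabla|U|^2/2$ and $\diver(\Phi U)=0$. Integration by parts, which is legitimate because $U\in\cH^3$, yields
\[
(Y,\omega\times U)_\Phi=\int\Bigl(\frac12|U|^2\diver_\Phi Y-U^iU^j\partial_jY^i\Bigr)\Phi\dd x .
\]
By \eqref{eq:Hardy}, this is at most $Ch_\ell^{-1}\widetilde\mu_\ell\,\cE$ in absolute value, uniformly in $N$. Since $\omega$ is bounded, \eqref{eq:Vs} shows that $(V_{N^2},\omega\times U)_\Phi\to0$ as $N\to\infty$.

Combining Steps 2 and 3, we get $|\cP|\le C_1h_\ell^{-1}\widetilde\mu_\ell\,\cE$. Since $\cD/2\ge\cE/(8\ell^2)$, the claim follows.
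\end{proof}

From now until the end of this section, assume \eqref{eq:exponents} and put
\[
\alpha:=\frac1{m_1}+\frac1{m_2}\in(0,1),\qquad
\beta:=\frac12+\frac1{2m_3},\qquad\nu:=\frac2{2-\alpha}.
\]
The two conditions in \eqref{eq:exponents} then read
\begin{equation}\label{eq:relations}
1-\frac1p-\beta=\frac\alpha2,\qquad m_1\le\nu .
\end{equation}

\begin{lemma}[Integrability of the growth rate]\label{lem:rate}
With a constant independent of $y$ and $t_*$,
\[
\int_{t_0}^{t_1}\Lambda(t)\dd t\le C\bigl(\|w\|_X^\nu+\|w\|_X^p\bigr).
\]
\end{lemma}

\begin{proof}
Let $g(x_1,t)$ be the inner norm of $w$ in the variables $x_2,x_3$, taken in either order, and define $\gamma_\ell$ as in Lemma~\ref{lem:averages}. H\"older's inequality gives
\[
\mu_\ell\le\ell^{-\alpha}h_\ell^{-1/m_3}\gamma_\ell .
\]
We have $h_{\ell'}\ge(\ell'/\ell)h_\ell$ for $\ell'\le\ell$, and $h_{\ell'}\ge h_\ell$ for $\ell'>\ell$. Since $1-\alpha-1/m_3=2/p$, it follows that
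\[
\widetilde\mu_\ell\le\ell^{-\alpha}h_\ell^{-1/m_3}\widetilde\gamma_\ell,\qquad
\widetilde\gamma_\ell:=\sum_{\ell'\le\ell}\Bigl(\frac{\ell'}\ell\Bigr)^{2/p}\gamma_{\ell'}
+\sum_{\ell'>\ell}\Bigl(\frac\ell{\ell'}\Bigr)^{\alpha}\gamma_{\ell'} .
\]
By Lemma~\ref{lem:averages} and Young's inequality, the numbers $c_\ell:=\|\widetilde\gamma_\ell\|_{L^p(0,T)}$ satisfy
\begin{equation}\label{eq:cl}
\sum_{\ell\in\Dy}c_\ell^{m_1}\le C\|w\|_X^{m_1}.
\end{equation}

Fix $\ell$ with $c_\ell>0$ and use the variable $\theta:=\tau/\ell^2$. Let $Z(\theta):=C_1\ell^{2/p}\widetilde\gamma_\ell(t)$ for $t_0<t<t_1$, and $Z:=0$ otherwise. Then $\|Z\|_{L^p(0,\infty)}\le C_1c_\ell$ and
\[
C_1\frac{\ell^2}{h_\ell}\widetilde\mu_\ell\le Z\Bigl(\frac\ell{h_\ell}\Bigr)^{1+1/m_3}=Z\max\{1,\theta^{-\beta}\}.
\]
The time integral of the $\ell$-th term of $\Lambda$ is therefore at most
\[
I_\ell:=\int_0^\infty\Bigl(Z\max\{1,\theta^{-\beta}\}-\frac18\Bigr)_+\dd\theta .
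\]
Let $0<\theta_0\le1$. We use $(a-1/8)_+\le a$ for $\theta<\theta_0$, and $(a-1/8)_+\le8^{p-1}a^p$ for $\theta>\theta_0$. H\"older's inequality and \eqref{eq:relations} give
\[
I_\ell\le\int_0^{\theta_0}Z\theta^{-\beta}\dd\theta+C\theta_0^{-\beta p}\int_0^\infty Z^p\dd\theta
\le Cc_\ell\,\theta_0^{\alpha/2}+Cc_\ell^p\,\theta_0^{-\beta p}.
\]
Choose $\theta_0=\min\{1,c_\ell^\nu\}$. Because $1+\nu\alpha/2=\nu$ and $p(1-\beta\nu)=\nu$, we obtain
\[
I_\ell\le C(c_\ell^\nu+c_\ell^p).
\]
Finally, sum over $\ell$, using \eqref{eq:cl} and $m_1\le\nu<p$.
\end{proof}

\begin{corollary}[Weighted vorticity bound]\label{cor:vorticity}
For every $y\in\R$ and $t_*>t_0$,
\begin{equation}\label{eq:vorticity}
\int_{t_0}^{\min\{T_1,t_*\}}\!\!\int_{\R^3}|\omega|^2\Phi_{y,t_*}\dd x\dd t
\le\frac{\|u(t_0)\|_{L^2}^2}{\sqrt{t_*-t_0}}\exp\bigl(C\|w\|_X^\nu+C\|w\|_X^p\bigr).
\end{equation}
\end{corollary}

\begin{proof}
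Lemma~\ref{lem:energy}, Proposition~\ref{prop:nonlinear}, and Gronwall's inequality give
\[
\cE(t)+\int_{t_0}^t\cD\le\cE(t_0)\exp\Bigl(2\int_{t_0}^t\Lambda\Bigr).
\]
Now use Lemma~\ref{lem:rate}, the inequality $|\omega|^2\le2|\nabla U|^2$, and
\[
\cE(t_0)\le\|u(t_0)\|_\Phi^2\le(4\pi(t_*-t_0))^{-1/2}\|u(t_0)\|_{L^2}^2 .\qedhere
\]
\end{proof}

\section{The isotropic condition}\label{sec:isotropic}

In this section $(u,\pi)$ is a finite-energy suitable weak solution on $\R^3\times(-1,0)$, and $w\in L^p(-1,0;L^m)$ with $p,m$ as in \eqref{eq:open}. Primes denote conjugate exponents. For $k\ge0$, set
\[
r_k:=2^{-k},\qquad\rho_k:=r_k^{1/2},\qquad I_k:=(-r_k^2,0).
\]
For $y\in\R$ and $r_k\le R\le\infty$, let $P:=(-R,R)^2\times(y-r_k,y+r_k)$ and
\[
e_k(y,R):=\frac1{r_k}\Bigl(\esssup_{I_k}\int_P|u|^2+\int_{I_k}\int_P|\nabla u|^2\Bigr).
\]
We use the global and local quantities
\[
\bar e_k:=\sup_{y\in\R}e_k(y,\infty),\qquad e_k:=\sup_{|y|\le\rho_k}e_k(y,\rho_k).
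\]
Both are finite for each $k$.

\begin{lemma}[Velocity and pressure on a slab]\label{lem:slab}
Let $r=r_k\le R\le\infty$ and $G=(-R,R)^3$. Put
\[
M:=\sup_{|y|\le R+r}e_k(y,R),\qquad\pi_G:=\sum_{i,j}\mathcal R_i\mathcal R_j(u^iu^j\mathbf 1_G).
\]
For every horizontal slab $S$ of thickness $2r$,
\begin{align}
\bigl\||u|^2\mathbf 1_G+|\pi_G|\bigr\|_{L^{p'}(I_k;L^{m'}(S))}&\le Cr^2M,\label{eq:slab1}\\
\bigl\||u|^2\mathbf 1_G+|\pi_G|\bigr\|_{L^{3/2}(I_k\times S)}&\le Cr^{4/3}M.\label{eq:slab2}
\end{align}
If $S'\subset S$ has distance at least $\rho\ge r$ from $\R^3\setminus G$, then
\begin{equation}\label{eq:slab3}
\|\pi-\pi_G\|_{L^{p'}(I_k;L^{m'}(S'))}\le Cr^2(r/\rho)^{2/m}\bar e_k .
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. The embedding $H^1(P)\subset L^6(P)$ holds with a constant independent of $R\ge1$. Interpolation therefore bounds $u\mathbf 1_G$, on any slab of thickness $2$, in $L^{4m/3}_tL^{2m'}_x$ and in $L^4_tL^3_x$ by $CM^{1/2}$. Since $2p'\le4m/3$, this proves the velocity estimates.

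For the pressure, tile $\R^3$ by the translates $S_i:=S+2ie_3$. The sources in $S_i$ with $|i|\le1$ are handled by the Calder\'on--Zygmund theorem. If $|i|\ge2$, $x\in S$, and $x'\in S_i$, then the kernel of $\mathcal R_a\mathcal R_b$ is bounded by $C(|x_h-x_h'|+|i|)^{-3}$. The norm of this function in $L^q(\R^2)$ is $C|i|^{-3+2/q}$. By Minkowski's inequality, the sources in $S_i$ contribute at most $C|i|^{-3+2/q}M$ in $L^\infty_tL^q(S)$. This is summable for $q=m'$ and $q=3/2$.

For \eqref{eq:slab3}, the kernel is bounded by $C(|x_h-x_h'|+|i|+\rho)^{-3}$ for every $i$, and
\[
\sum_{i\in\Z}(|i|+\rho)^{-3+2/m'}\le C\rho^{-2/m}.\qedhere
\]
\end{proof}

The next two proofs use the same test functions. Fix a smooth $\chi(t)\in[0,1]$ that vanishes for $t\le-3/4$ and equals one for $t\ge-1/4$. For $n\ge7$, we apply \eqref{eq:LEI} with
\begin{equation}\label{eq:test}
\phi=\chi(t)\,\psi(x_h,t)\,\Phi_{y,r_n^2}(x_3,t),
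\end{equation}
where $\psi$ is specified below. Times $t<-r_6^2$ contribute at most a constant $C_0$, independent of $n$ and $y$. We divide the remaining times into
\[
J_k:=I_k\setminus I_{k+1}\quad(6\le k<n),\qquad J_n:=I_n .
\]
On $J_k$ we have $r_k^2/4\le r_n^2-t\le2r_k^2$. Hence, on the slab $S_j:=\{|x_3-y-2jr_k|<r_k\}$,
\begin{equation}\label{eq:gauss}
\Phi_{y,r_n^2}+r_k|\partial_3\Phi_{y,r_n^2}|\le Cr_k^{-1}e^{-cj^2}\qquad(t\in J_k).
\end{equation}
Also $\Phi_{y,r_n^2}\ge cr_n^{-1}$ when $|x_3-y|<r_n$ and $t\in I_n$.

The following lemma is essentially due to Chae and Wolf \cite{CW}. We include the short proof.

\begin{lemma}[Subpolynomial growth]\label{lem:growth}
For every $\eta>0$, we have $\sup_nr_n^\eta\,\bar e_n<\infty$.
\end{lemma}

\begin{proof}
Take $\psi=1$, and put $\delta_k:=\|w\|_{L^p(I_k;L^m)}$, so that $\delta_k\to0$. On $J_k$, the only term on the right of \eqref{eq:LEI} is the integral of $(|u|^2+2\pi)w\,\partial_3\Phi_{y,r_n^2}$. By \eqref{eq:gauss} and \eqref{eq:slab1} with $R=\infty$, it is at most $C\delta_k\bar e_k$. Taking the supremum in $y$ gives
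\[
\bar e_n\le C_0+C\sum_{k=6}^n\delta_k\bar e_k .
\]
Given $0<\kappa<1/2$, choose $k_0$ such that $C\delta_k\le\kappa$ for $k\ge k_0$. Induction shows that $\bar e_n\le C_\kappa(1-\kappa)^{-n}$, where $C_\kappa$ is independent of $n$. Since $\kappa$ is arbitrary, the lemma follows.
\end{proof}

\begin{proposition}[Localization to shrinking balls]\label{prop:local}
Let
\[
\eps_k:=\|w\|_{L^p(-\rho_k^2,0;L^m(B_{\rho_k}))}
\]
and suppose that $\sum_k\eps_k<\infty$. Then, at the origin, $\sup_{r\le1}\mathsf E(r)<\infty$ and
\begin{equation}\label{eq:local-dissipation}
\int_{-1/4}^0\int_{|x_h|^4\le-t}|\nabla u|^2\Phi_{0,0}\dd x\dd t<\infty .
\end{equation}
\end{proposition}

\begin{proof}
Let $\zeta\in C_c^\infty(\R^2)$ be radial and nonincreasing, equal to one for $|x_h|\le2$ and zero for $|x_h|\ge3$. In \eqref{eq:test}, take $|y|\le\rho_n$ and
\[
\psi(x_h,t):=\zeta\bigl(x_h/(r_n^2-t)^{1/4}\bigr).
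\]
Then $\partial_t\psi\le0$, and $\psi=1$ on $(-\rho_n,\rho_n)^2\times I_n$. On $J_k$, the function $\psi$ is supported in $|x_h|\le4\rho_k$ and satisfies $|\nabla_h^i\psi|\le C\rho_k^{-i}$ for $i=1,2$. We estimate the contribution of $J_k$ to the right-hand side of \eqref{eq:LEI}.

\emph{Step 1: horizontal terms.} The term containing $\partial_t\psi$ is nonpositive. By \eqref{eq:gauss} and \eqref{eq:slab2} with $R=\infty$, the terms containing $\Delta_h\psi$ and $\nabla_h\psi$ are at most
\[
C\rho_k^{-2}r_k^2\bar e_k+C\rho_k^{-1}r_k\bar e_k^{3/2}=Cr_k\bar e_k+Cr_k^{1/2}\bar e_k^{3/2}.
\]

\emph{Step 2: vertical flux through distant slabs.} If $2|j|r_k>\rho_k$, then $|j|>r_k^{-1/2}/2$. By \eqref{eq:gauss} and \eqref{eq:slab1}, these slabs together contribute at most $C_0r_k\bar e_k$.

\emph{Step 3: vertical flux through nearby slabs.} If $2|j|r_k\le\rho_k$, the part of $S_j$ in the support of $\psi$ lies in
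\[
\{|x_h|\le4\rho_k,\ |x_3|\le3\rho_k\}\subset B_{\rho_{k-6}}.
\]
The $L^p_tL^m_x$ norm of $w$ there is at most $\eps_{k-6}$. Apply Lemma~\ref{lem:slab} with $R=5\rho_k$ and $\rho=\rho_k$. Since $\rho_{k-6}=8\rho_k$, we have $M\le64e_{k-6}$. By \eqref{eq:gauss}, \eqref{eq:slab1}, and \eqref{eq:slab3}, these slabs contribute at most
\[
C\eps_{k-6}e_{k-6}+C_0r_k^{1/m}\bar e_k .
\]

\emph{Step 4: summation.} By Lemma~\ref{lem:growth}, all the terms containing $\bar e_k$ are summable in $k$. Hence, for $|y|\le\rho_n$,
\begin{equation}\label{eq:recursion}
e_n(y,\rho_n)+\int_{-1}^0\!\int|\nabla u|^2\phi\le C_0+C\sum_{k=0}^{n-6}\eps_ke_k .
\end{equation}
Taking the supremum in $y$ and using the discrete Gronwall inequality, we conclude that $\sup_ne_n<\infty$. This bounds $\mathsf E(r)$, because $\mathsf E(r)\le2e_n$ for $r_{n+1}<r\le r_n$. The right-hand side of \eqref{eq:recursion} is now bounded uniformly in $n$. Taking $y=0$ and letting $n\to\infty$, we obtain \eqref{eq:local-dissipation} from Fatou's lemma.
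\end{proof}

\section{Vanishing vorticity and proof of the main results}\label{sec:proofs}

Both theorems are completed by the following lemma.

\begin{lemma}[Type-I points with finite weighted vorticity]\label{lem:closing}
Let $(u,\pi)$ be a suitable weak solution in $Q_{r_0}(0)$. Suppose that $\sup_{r\le r_0}\mathsf E(r)<\infty$ at the origin and that
\begin{equation}\label{eq:closing}
\iint_{Q_{r_0}(0)\cap\{|x|^4\le-t\}}|\omega|^2\Phi_{0,0}\dd x\dd t<\infty .
\end{equation}
Then the origin is regular.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:known}(1), $\mathsf A(r)\le C_0$ for small $r$. Energy interpolation gives
\begin{equation}\label{eq:tenthirds}
r^{-5/3}\int_{Q_r}|u|^{10/3}\le C_0 .
\end{equation}
Fix $N\ge2$ and $0<\delta<1$. For small $r$, the set $B_{Nr}\times(-r^2,-\delta r^2)$ lies in the domain of integration in \eqref{eq:closing}, and $\Phi_{0,0}\ge c_{N,\delta}/r$ on it. By absolute continuity of the integral,
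\begin{equation}\label{eq:vanishing}
\frac1r\int_{-r^2}^{-\delta r^2}\!\!\int_{B_{Nr}}|\omega|^2\longrightarrow0\qquad(r\to0).
\end{equation}

At a fixed time, let $v:=\curl(-\Delta)^{-1}(\omega\mathbf 1_{B_{Nr}})$. Young's inequality gives $\|v\|_{L^2(B_{Nr})}\le CNr\|\omega\|_{L^2(B_{Nr})}$. Since $u-v$ is harmonic in $B_{Nr}$,
\[
\int_{B_r}|u|^2\le CN^2r^2\int_{B_{Nr}}|\omega|^2+CN^{-3}\int_{B_{Nr}}|u|^2 .
\]
We use this for $-r^2<t<-\delta r^2$, and the bound on $\mathsf A(r)$ for later times. By \eqref{eq:vanishing},
\[
\limsup_{r\to0}r^{-3}\int_{Q_r}|u|^2\le C_0(N^{-2}+\delta).
\]
The parameters $N$ and $\delta$ are arbitrary, so the upper limit is zero. Interpolation with \eqref{eq:tenthirds} gives $\mathsf C(r)\to0$.

By Lemma~\ref{lem:known}(2), there is $\vartheta\in(0,1)$ such that $\mathsf D(\vartheta r)\le\mathsf D(r)/2+C\,\mathsf C(r)$. Hence $\mathsf D(\vartheta^kr_0)\to0$, and Lemma~\ref{lem:known}(3) applies.
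\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For almost every $t_0\in(0,T)$, we have $u(t_0)\in H^1$ and the energy inequality holds from $t_0$. By weak--strong uniqueness, $u$ agrees with the maximal strong solution starting at such a time, on their common interval of existence. Let $T_1$ be its maximal time. Since $t_0$ can be arbitrarily small, it suffices to show that $T_1>T$.

Suppose that $T_1\le T$. After increasing $t_0$ slightly, we are in the setting of Section~\ref{sec:weighted}. Put $r_0:=\sqrt{T_1-t_0}$ and fix $x_0\in\R^3$.

For $R\le r_0$, apply \eqref{eq:vorticity} with $y=x_{0,3}$ and $t_*=T_1+R^2$. The kernel is at least $c/R$ on $Q_R(x_0,T_1)$, so the integral of $|\omega|^2$ over this cylinder is at most $C_0R$. For $R>r_0$, we use the global energy bound. Thus, whenever $r\le r_0$ and $R\ge r$,
\[
\int_{T_1-r^2}^{T_1}\int_{B_R(x_0)}|\omega|^2\le C_0R .
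\]
Now $\nabla u=\nabla\curl(-\Delta)^{-1}\omega$. We use the $L^2$ boundedness of this operator for the vorticity in $B_{2r}(x_0)$, and the kernel bound $C|x-x'|^{-3}$ on the dyadic shells outside. This gives
\[
\|\nabla u\|_{L^2(Q_r(x_0,T_1))}
\le C\sum_{k\ge1}2^{-3k/2}\|\omega\|_{L^2(B_{2^kr}(x_0)\times(T_1-r^2,T_1))}\le C_0r^{1/2}.
\]
Hence $\mathsf E(r)$ is bounded at $(x_0,T_1)$. Estimate \eqref{eq:vorticity} with $t_*=T_1$ gives \eqref{eq:closing} after a translation. By Lemma~\ref{lem:closing}, every point $(x_0,T_1)$ is regular.

Since $|u|^3+|\pi|^{3/2}$ is integrable on $\R^3\times(t_0,T_1)$, we have $\mathsf C(r_0)+\mathsf D(r_0)\le\eps_0$ at $(x_0,T_1)$ for all sufficiently large $|x_0|$. Lemma~\ref{lem:known}(3) bounds $u$ near time $T_1$ outside a fixed ball. The ball itself is covered by finitely many neighborhoods of regular points. Therefore $u\in L^\infty(\R^3\times(t_0,T_1))$, and the strong solution extends past $T_1$. This contradicts maximality.
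\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:entry}]
For almost every $t$, we have $w(t)\in H^1(\R^3)$. Hence, on almost every line parallel to $e_j$,
\[
\|w\|_{L^\infty_{x_j}}\le\|\partial_jw\|_{L^1_{x_j}}.
\]
In the first case, Theorem~\ref{thm:main} applies with $m_3=\infty$. In the second case, it applies with $m_2=\infty$ and the two inner integrations interchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Extend $w$ by zero outside $0<t<T$. For a product set $Q$, write $[w]_Q$ for the $L^p_tL^m_x$ norm of $w$ on $Q$. This quantity is scaling invariant. After a translation and a dyadic scaling, Proposition~\ref{prop:local} and Lemma~\ref{lem:closing} show that $z_0\in\R^3\times(0,T]$ is regular whenever
\begin{equation}\label{eq:Dini-sum}
\sum_{j\ge1}[w]_{Q_{2^{-j}}(z_0)}<\infty .
\end{equation}

Let $q:=\max\{p,m\}$ and choose $\eta>0$ with $(1+\eta)q+1<\sigma$. For each $j$, partition space--time into cells $K\times I$, where $K$ is a cube of side $2^{-j}$ and $|I|=4^{-j}$. Then
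\begin{equation}\label{eq:packing}
\sum_{K,I}[w]_{K\times I}^q\le\|w\|_{L^p_tL^m_x}^q .
\end{equation}
If $p\ge m$, this follows from $\ell^m\subset\ell^p$ in the sum over $K$. If $p<m$, use Minkowski's inequality in the sum over $K$, and then $\ell^p\subset\ell^m$ in the sum over $I$.

Call a cell of generation $j$ bad if $[w]_{K\times I}>j^{-1-\eta}/54$. By \eqref{eq:packing}, there are at most $C_0j^{(1+\eta)q}$ bad cells of generation $j$. If $z_0$ is singular, then \eqref{eq:Dini-sum} fails, so $[w]_{Q_{2^{-j}}(z_0)}>j^{-1-\eta}$ for infinitely many $j$. The cylinder $Q_{2^{-j}}(z_0)$ meets at most $54$ cells, and one of them must then be bad.

Consequently, for every $j_0$, the singular set is covered by fixed enlargements of the bad cells of generations $j\ge j_0$. Those of generation $j$ have parabolic diameter $C2^{-j}$. For large $j_0$, this covering satisfies
\[
\sum_i|\log d_i|^{-\sigma}\le C_0\sum_{j\ge j_0}j^{(1+\eta)q-\sigma},
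\]
and the right-hand side tends to zero as $j_0\to\infty$.
\end{proof}

\end{document}
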